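\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Long-time response and Kubo's formula in nearly integrable Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time-averaged response of a stationary ensemble of a convex integrable system to an analytic perturbation of size $\eps$. Kubo's formula computes this response by letting $\eps\to0$ first and the time tend to infinity afterwards. We determine what happens in the opposite order.

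Kubo's formula holds for times much shorter than $\eps^{-1/2}$. For much longer times the response is again linear, but with another coefficient: the principal value part of the formula survives and the resonant part disappears. Functions of the actions respond at order $\eps^{3/2}$, with a coefficient given by an explicit sum over all single resonances. The perturbation need not be generic. The asymptotic formulas hold up to infinite time for two degrees of freedom, and for exponentially long times in higher dimension.
\end{abstract}

\section{Torque on an ensemble of rotators}

Take two coupled rotators, one of which is placed in a weak external field:
$$
  H=\tfrac12(I_1^2+I_2^2)+\eps\cos\theta_1+\eps\cos(\theta_1-\theta_2).
$$
Let the initial phases be uniformly distributed, and let the momenta have a smooth density $\rho(I)$ with compact support away from $I=0$. For $\eps=0$ this ensemble is stationary. We ask how its mean values change when the perturbation is switched on.

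The usual recipe is to linearize the Liouville equation in $\eps$ and then let $t\to\infty$. It gives
\begin{equation}\label{example}
  \langle\sin\theta_1\rangle\approx-\frac{\pi b}{2}\,\eps,\qquad
  \langle\cos\theta_1\rangle\approx\frac{\eps}{2}\,\pv\!\int\frac{\partial_1\rho}{I_1}\,dI,
  \qquad b=\int\partial_1\rho(0,I_2)\,dI_2 .
\end{equation}
If $b\ne0$, the first prediction cannot stay true forever. Indeed, $\eps\sin\theta_1$ is the time derivative of $I_1+I_2$, which is bounded by conservation of energy. So the time average of $\sin\theta_1$ is zero on every trajectory.

No conservation law decides the second prediction. The time average of $\cos\theta_1$ is formed on primary tori, on islands and in chaotic layers, and all of these rearrange as $\eps$ varies. It is not even clear that its mean value is differentiable at $\eps=0$.

Below we solve this problem for general convex systems and general observables. In the example, the second formula (\ref{example}) turns out to be right at infinite time, and the momentum finally given to the ensemble is asymptotic to a constant times $-b\,\eps^{3/2}$.

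\section{Kubo's formula and resonances}

Let
$$
  H=H_0(I)+\eps f(I,\theta),\qquad I\in\mR^n,\quad\theta\in\mT^n=\mR^n/2\pi\mZ^n,\quad n\ge2,
$$
be a smooth Hamiltonian with a complete flow $\Phi^t$. We fix an open ball $D\subset\mR^n$ and assume that for $I$ in a neighborhood of its closure
\begin{equation}\label{hyp}
  H_0,\ f\ \mbox{ are real-analytic},\qquad H_0''>0,\qquad \omega=\nabla H_0\ne0 .
\end{equation}
We write $z=(I,\theta)$ and $dz=dI\,d\theta$, where $d\theta$ has total mass one. Fourier coefficients in $\theta$ are denoted by $f_k(I)$, $A_k(I)$, and so on.

Let $\rho\in C_c^\infty(D)$ be an initial density and $A\in C_c^\infty(\mR^n\times\mT^n)$ an observable. The averaged density and the \emph{response} are
$$
  \rho_T=\frac1T\int_0^T\rho\circ\Phi^{-t}\,dt,\qquad
  R(T,\eps)=\int A\,(\rho_T-\rho)\,dz .
$$
By von Neumann's ergodic theorem, $\rho_T$ has an $L^2$-limit $\rho_\infty$ as $T\to\infty$. This defines $R(\infty,\eps)$. Since $R$ is linear in $\rho$, a partition of unity extends the formulas for $R$ to any compact support near which (\ref{hyp}) holds.

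For fixed $T$ we have $\rho_T=\rho+\eps u^1+O(\eps^2)$, where
\begin{equation}\label{u1}
  u^1_k=f_k\,(k\cdot\nabla\rho)\,T\,\KK(T\,k\cdot\omega),\qquad
  \KK(x)=\frac{x-\sin x}{x^2}+i\,\frac{1-\cos x}{x^2}.
\end{equation}
As $T\to\infty$, the function $T\KK(T\nu)$ tends to the distribution $\pv\,\nu^{-1}+i\pi\delta(\nu)$. We put
$$
  g_k(\nu)=\int A_{-k}\,f_k\,(k\cdot\nabla\rho)\,\delta(k\cdot\omega-\nu)\,dI,
$$
$$
  \chi_V=\sum_{k\ne0}\pv\!\int\frac{g_k(\nu)}{\nu}\,d\nu,\qquad
  \chi_L=i\pi\sum_{k\ne0}g_k(0).
$$
Passing to the coordinates $\omega$, one sees that $g_k$ is smooth, is supported in an interval of length $O(|k|)$, and has $C^1$-norm exponentially small in $|k|$. Hence both series converge, and we arrive at Kubo's formula \cite{Kubo}:
\begin{equation}\label{kubo}
  \lim_{T\to\infty}\ \lim_{\eps\to0}\ \eps^{-1}R(T,\eps)=\chi_V+\chi_L .
\end{equation}
The principal value goes back to Vlasov \cite{Vla} and the resonant term to Landau \cite{Lan}. In stellar dynamics the resonant term is the torque of Lynden-Bell and Kalnajs \cite{LBK}.

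Van Kampen \cite{vK} objected that the limits in (\ref{kubo}) are taken in the wrong order, because trajectories depend linearly on $\eps$ only for a limited time. The problem is to find out whether $R(\infty,\eps)$ is differentiable and whether its derivative is given by (\ref{kubo}).

For the physical measures of uniformly hyperbolic systems the answer is positive \cite{Rue}, and the same is true for some partially hyperbolic systems \cite{Dol}. Further positive and negative results are surveyed in \cite{Bal}, and circle rotations are treated in \cite{GS}. We know of no answer for Hamiltonian systems in which invariant tori and chaotic motions coexist. For unperturbed integrable systems, weak limits of densities are studied in \cite{KT}. The higher terms of the formal response series of such systems are known to grow with time; see the discussion in \cite{MC}.

The case of one isolated resonance is well understood in physics. O'Neil \cite{ON} and Mazitov \cite{Maz} found that trapping of particles in a single wave stops Landau damping after a time of order $\eps^{-1/2}$. Related computations appear in \cite{OY,CS}. Their mechanism is the one that works below, and for one cosine wave the coefficient of $\eps^{3/2}$ in Theorem~\ref{theo:32} is essentially O'Neil's. In these works the perturbed motion is, or is replaced by, that of a pendulum. Our task is to treat the true non-integrable system, with its dense set of resonances, uniformly in time.

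\section{Contributions to the response}

This section is informal. It explains the orders of magnitude and is not used in the proofs.
\medskip

{\bf Away from resonances}. At distance $d\gg\sqrt\eps$ from the low-order resonances, the actions typically oscillate with amplitude $\eps/d$. First order perturbation theory applies here and produces $\chi_V$.
\medskip

{\bf Single resonances}. In a layer of width $\sqrt\eps$ the resonant phase moves like a pendulum. Most of its librations lie on secondary invariant tori \cite{MNT,BC}. Averaging over the librations flattens the density, which changes by $\sqrt\eps$ on a set of measure $\sqrt\eps$. So the layer could contribute at the same order $\eps$ as Kubo's formula. However, the change is odd with respect to the middle of the layer, and its linear contribution cancels. Its square has integral of order $\eps^{3/2}$.
\medskip

{\bf Multiple resonances}. Their neighborhoods have measure of order $\eps$ and in general carry non-integrable dynamics. They are harmless as long as the actions of their points do not drift far. For $n=2$ they are absent because $\omega\ne0$. For $n\ge3$ they are the reason for our restriction on time.

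\section{The response at large times}

Let $\PP$ contain one vector from each pair $\pm k$ of primitive integer vectors. For $k\in\PP$ we put
$$
  \Sigma_k=\{Y\in D: k\cdot\omega(Y)=0\},\qquad
  a_k(Y)=k\cdot H_0''(Y)k,\qquad
  V_k(Y,q)=\sum_{j\ne0}f_{jk}(Y)e^{ijq}.
$$
The hypersurface $\Sigma_k$ carries the measure $d\sigma_k=\delta(k\cdot\omega)\,dI$. With a point $Y\in\Sigma_k$ we associate the pendulum
\begin{equation}\label{pend}
  h_Y(p,q)=\tfrac12a_k(Y)p^2+V_k(Y,q),\qquad(p,q)\in\mR\times\mT .
\end{equation}
Let $\bar p=\bar p(Y,p,q)$ be the time average of $p$ along its trajectory through $(p,q)$. Reversibility gives
\begin{equation}\label{odd}
  \bar p(Y,-p,q)=-\bar p(Y,p,q).
\end{equation}

For the Hamiltonian $p^2/2+V(q)$ we define
\begin{equation}\label{C}
  \CC(V)=\frac1{2\pi}\int_{\mR\times\mT}(p-\bar p)^2\,dp\,dq .
\end{equation}
Lemma~\ref{lem:pend} expresses this number by quadratures. It also shows that $\CC(V)>0$ unless $V$ is constant, and that $\CC(V)\le c\,(\osc V)^{3/2}$. Hence the series
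$$
  Q(\ph,\rho)=\sum_{k\in\PP}\int_{\Sigma_k}(k\cdot\nabla\ph)(k\cdot\nabla\rho)\,w_k\,d\sigma_k,
  \qquad w_k(Y)=\frac{\CC\big(V_k(Y,\cdot)\big)}{\sqrt{a_k(Y)}},
$$
converges exponentially for any smooth function $\ph(I)$.

Let $\eps\to+0$. We call an averaging time $T=T(\eps)$ \emph{long} if $\sqrt\eps\,T\to\infty$ and, in the case $n\ge3$, also
$$
  T\le\exp(\eps^{-\varkappa}),\qquad\varkappa=\frac1{20(n+2)(n+3)} .
$$
For $n=2$ there is no upper bound, and $T=\infty$ is allowed.

\begin{theo}\label{theo:lin}
Assume (\ref{hyp}).

{\rm(a)} If $T\to\infty$ and $\sqrt\eps\,T\to0$, then $R(T,\eps)=(\chi_V+\chi_L)\,\eps+o(\eps)$.

{\rm(b)} If $T$ is long, then $R(T,\eps)=\chi_V\,\eps+o(\eps)$.
\end{theo}

\begin{theo}\label{theo:32}
Assume (\ref{hyp}) and let $T$ be long. If $A=\ph(I)$, then
\begin{equation}\label{32}
  R(T,\eps)=-Q(\ph,\rho)\,\eps^{3/2}+o(\eps^{3/2}).
\end{equation}
Moreover, for any smooth $G:\mR\to\mR$,
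\begin{equation}\label{entropy}
  \int\big(G(\rho_T)-G(\rho)\big)\,dz=-\tfrac12\,Q\big(G'(\rho),\rho\big)\,\eps^{3/2}+o(\eps^{3/2}).
\end{equation}
\end{theo}

For convex $G$, formula (\ref{entropy}) gives the increase of the entropy $-\int G$. Negative values of $\eps$ are covered by changing the sign of $f$.

\begin{cor}\label{cor}
If $n=2$, the function $\eps\mapsto R(\infty,\eps)$ is differentiable at zero, with derivative $\chi_V$. Thus Kubo's formula gives the right derivative if and only if $\chi_L=0$.

Let $n\ge2$, and suppose that for some $k\ne0$ the function $f_k\,(k\cdot\nabla\rho)$ does not vanish identically on $\{k\cdot\omega=0\}$. Then $\chi_L>0$ for $A=\nabla\rho\cdot f_\theta$. For $A=\rho$ we have $R(\infty,\eps)\le-c|\eps|^{3/2}$ for small $|\eps|$, with $c>0$. In particular, this response has no Taylor expansion of second order.
\end{cor}

If $\rho$ is a function of $H_0$, then $k\cdot\nabla\rho=0$ on $\Sigma_k$, and both $\chi_L$ and $Q$ vanish. The effects above concern the other stationary ensembles of the integrable system.

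\begin{rem}
For $n\ge3$ and $T=\infty$ we prove only the inequality in Corollary~\ref{cor}. Arnold diffusion might move a set of measure of order $\eps$ by a distance of order one, and this could change even the linear term. We do not know whether this happens.
\end{rem}

\section{Preliminaries}

The remaining sections contain the proofs. It is enough to consider finite $T$. Indeed, if $n=2$ and $T=\infty$, we can choose for each $\eps$ a finite $T\ge1/\eps$ with $\|\rho_T-\rho_\infty\|\le\eps^2$.

\begin{itemize}
\item For integer vectors $|k|=\sum|k_i|$. Real vectors have the Euclidean norm. The $L^2$-norm is $\|\cdot\|$, and $\mu$ is Lebesgue measure.

\item Positive constants $c$ do not depend on $\eps$, $T$ or the parameters $K,\Lambda,\delta$ introduced later.

\item We fix concentric open balls $D_1\Subset D_2\Subset D$ with $\operatorname{supp}\rho\subset D_1$, and put $Z=D_1\times\mT^n$.

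\item The Poisson bracket is $\{F,G\}=F_\theta\cdot G_I-F_I\cdot G_\theta$, and $L=\{\cdot,H\}$.

\item By convexity, $\omega$ is a diffeomorphism of $\overline D$ onto its image. Hence for linearly independent $k,k'\in\mZ^n$, $d>0$ and $j=2,4$ we have, inside $D$,
\begin{equation}\label{strips}
\begin{gathered}
  \mu\{|k\cdot\omega|\le d\}\le cd,\qquad
  \int_{|k\cdot\omega|\ge d}\frac{dI}{|k\cdot\omega|^j}\le cd^{1-j},\\
  \mu\{|k\cdot\omega|\le d,\ |k'\cdot\omega|\le d\}\le cd^2 .
\end{gathered}
\end{equation}
The constants do not depend on $k,k'$.
\end{itemize}

We use three known results.
\medskip

{\bf (a) Primary tori} (\cite[Theorem A]{P01}, with action radius $\sqrt\eps$ and Diophantine constant $\lambda\sqrt\eps$). Given $\eta>0$, the following holds for a large fixed $\lambda$ and all small $\eps$. To each $J$ in
$$
  \GG=\big\{J\in D_2:\ |k\cdot\omega(J)|\ge\lambda\sqrt\eps\,|k|^{-n-1}\ \mbox{ for all }k\ne0\big\}
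$$
there corresponds an invariant torus $\psi\mapsto\Psi(J,\psi)$ with the flow $\dot\psi=\omega(J)$. The embeddings are analytic in a fixed strip and take values in a fixed compact part of the complex domain of $f$. In the scaled coordinates $(I/\sqrt\eps,\theta)$, the map $\Psi-\mathrm{id}$ is bounded uniformly in $\eps$ and has Lipschitz constant at most $\eta$.

We take $\eta$ small and extend $\Psi-\mathrm{id}$ componentwise to $\mR^n\times\mT^n$, keeping it bounded, with Lipschitz constant at most $1/2$. Then $\Psi$ is a homeomorphism. It moves the actions by at most $c\sqrt\eps$ and changes measures by a bounded factor.
\medskip

{\bf (b) Resonant normal form} (\cite[Normal Form Lemma]{P93}; see also \cite{DG}). There are $s,c_*>0$ with the following property. Let $I^0\in D_1$, let $M\subset\mZ^n$ be a sublattice, and let $N\ge6/s$. Suppose that
$$
  |k\cdot\omega(I^0)|\ge\alpha\ \mbox{ for }k\notin M,\ |k|\le N,\qquad
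  r\le c_*\min(1,\alpha/N),\qquad
  \eta:=\frac{\eps N}{\alpha r}\le c_* .
$$
Then on the complex domain $|J-I^0|<r/2$, $|\operatorname{Im}\psi|<s/6$ there is a real-analytic symplectic change $(J,\psi)\mapsto(I,\theta)$ such that $|I-J|\le c\eta r$, $|\theta-\psi|\le c\eta$, and
\begin{equation}\label{nf}
\begin{gathered}
  H=H_0(J)+\eps g(J,\psi)+\eps f_*(J,\psi),\\
  \Big|g-\sum_{k\in M,\,|k|\le N}f_k(J)e^{ik\cdot\psi}\Big|\le c\eta,\qquad|f_*|\le ce^{-Ns/6}.
\end{gathered}
\end{equation}
The function $g$ contains only harmonics from $M$.
\medskip

{\bf (c) Small twist theorem} (\cite{Mos}). Let $\Omega(\xi)$ be smooth on a segment, with $\Omega'\ne0$. Consider maps of the corresponding annulus of the form
$$
  (\xi,\psi)\mapsto\big(\xi+\beta v_1,\ \psi+\beta\Omega(\xi)+\beta v_2\big),\qquad0<\beta\le1,
$$
such that every closed graph over $\psi$ meets its image. There are $\ell$ and $\eta_0>0$, independent of $\beta$, such that the map has an invariant graph in the annulus whenever $|v_1|_{C^\ell}+|v_2|_{C^\ell}\le\eta_0$.

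\section{Oscillations of the actions}

Put $T_*=\infty$ if $n=2$, and $T_*=\exp(2\eps^{-\varkappa})$ if $n\ge3$. For $z\in Z$ let $I(t)$ be the action of $\Phi^tz$, and let
$$
  m(z)=\sup_{|t|\le T_*}|I(t)-I(0)| .
$$

\begin{prop}\label{prop:conf}
For small $\eps$ we have $m\le\eps^{2/5}$ on $Z$. Moreover, $m\le c\sqrt\eps$ outside a set $\XX\subset Z$ of measure at most $c\eps^{3/4}$. In particular,
\begin{equation}\label{XX}
  \int_\XX m^2\,dz=o(\eps^{3/2}).
\end{equation}
\end{prop}

It follows that $\rho\circ\Phi^{-t}$ is supported in $Z$ for $|t|\le T_*$. So we may assume that $A$ is supported in $D_2\times\mT^n$.

Define the resonant layers
$$
  \LL_k(\Lambda)=\{z\in Z:\ |k\cdot\omega(I)|\le\Lambda\sqrt\eps\},\qquad k\in\PP .
$$
The next statement says that finitely many layers carry almost all of the integral of $m^2$.

\begin{prop}\label{prop:tail}
There is a constant $c_0$ such that for every fixed $K\ge1$
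$$
  \limsup_{\eps\to0}\ \eps^{-3/2}\int_{Z\setminus\LL^K}m^2\,dz\le\frac cK,\qquad
  \LL^K=\bigcup_{k\in\PP,\ |k|\le K}\LL_k(c_0K).
$$
\end{prop}

Taking $K=1$ and using Proposition~\ref{prop:conf} inside the layers, we get
\begin{equation}\label{L2}
  \int_Zm^2\,dz\le c\eps^{3/2},\qquad\int_Zm^3\,dz=o(\eps^{3/2}).
\end{equation}

\section{Mean displacement in a layer}

Fix $k\in\PP$. As in \cite{MNT}, we project a neighborhood of $\Sigma_k$ onto $\Sigma_k$ along $k$:
\begin{equation}\label{coord}
  I=Y+\sqrt\eps\,p\,k,\qquad Y\in\Sigma_k,\qquad q=k\cdot\theta .
\end{equation}
This is possible because the derivative of $k\cdot\omega$ along $k$ is $a_k>0$. In these coordinates
\begin{equation}\label{jac}
  k\cdot\omega(I)=\sqrt\eps\,a_k(Y)p+O(\eps),\qquad
  dI=\sqrt\eps\,a_k(Y)\,dp\,d\sigma_k(Y).
\end{equation}

By a \emph{mean displacement} we mean either of the two vector functions
$$
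  W(z)=\frac1T\int_0^T\big(I(\pm t)-I(0)\big)\,dt,
  \qquad\mbox{where }\ \sqrt\eps\,T\to\infty,\quad T\le T_* .
$$
Clearly $|W|\le m$.

\begin{prop}\label{prop:layer}
For fixed $k$ and $\Lambda$, any mean displacement satisfies
$$
  \int_{\LL_k(\Lambda)}\big|W-\sqrt\eps\,(\bar p-p)k\big|^2\,dz=o(\eps^{3/2}).
$$
\end{prop}

\begin{prop}\label{prop:quad}
Let $W,W'$ be mean displacements, possibly with different times and signs. Let $S(I)$ be a continuous matrix function with compact support in $D_1$. Then
$$
  \lim_{\eps\to0}\ \eps^{-3/2}\int_ZW'\cdot SW\,dz=\sum_{k\in\PP}\int_{\Sigma_k}(k\cdot Sk)\,w_k\,d\sigma_k .
$$
\end{prop}

\section{The term of order $\eps^{3/2}$}

Here we deduce Theorem~\ref{theo:32}. Put $u=\rho_T-\rho$. This function is supported in $Z$, and
\begin{equation}\label{uW}
  u=\nabla\rho\cdot W+O(m^2),\qquad|u|\le cm,
\end{equation}
where $W$ is the backward mean displacement over the time $T$.

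The integral $\int\ph u$ looks linear in $W$. To make it quadratic, we subtract from $\ph$ an almost conserved function:
$$
  \hat\ph=\frac1{T'}\int_0^{T'}\ph\circ\Phi^t\,dt,\qquad T'=\eps^{-2}T\le T_* .
$$
For $0\le t\le T$ we have $|\hat\ph\circ\Phi^t-\hat\ph|\le2\eps^2\max|\ph|$. Since the flow preserves volume,
$$
  \int\hat\ph\,u\,dz=\frac1T\int_0^T\!\!\int(\hat\ph\circ\Phi^t-\hat\ph)\,\rho\,dz\,dt=O(\eps^2).
$$
On $Z$ we have $\hat\ph-\ph=\nabla\ph\cdot W'+O(m^2)$, where $W'$ is the forward mean displacement over the time $T'$. By (\ref{L2}) and (\ref{uW}),
$$
  R=-\int(\hat\ph-\ph)\,u\,dz+O(\eps^2)
   =-\int(\nabla\ph\cdot W')(\nabla\rho\cdot W)\,dz+o(\eps^{3/2}).
$$
Now (\ref{32}) follows from Proposition~\ref{prop:quad}.

Next, $\int u\,dz=0$, and Taylor's formula gives
$$
  \int\big(G(\rho_T)-G(\rho)\big)dz
  =\int\big(G'(\rho)-G'(0)\big)u\,dz+\frac12\int G''(\rho)u^2\,dz+o(\eps^{3/2}).
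$$
By (\ref{32}), the first integral on the right is $-Q(G'(\rho),\rho)\eps^{3/2}+o(\eps^{3/2})$. By Proposition~\ref{prop:quad}, the second is $Q(G'(\rho),\rho)\eps^{3/2}+o(\eps^{3/2})$. This proves (\ref{entropy}).

\section{The linear term}

Here we deduce Theorem~\ref{theo:lin} and Corollary~\ref{cor}.

\subsection{An identity for the response}

We cut off the small divisors smoothly, a device used for example in \cite{DH}. Let $\zeta$ be a smooth even function with $0\le\zeta\le1$, equal to one on $[-1/2,1/2]$ and to zero outside $[-1,1]$. For $0<\delta\le1$ put
\begin{equation}\label{AB}
  A^\delta=\sum_{k\ne0}\zeta\Big(\frac{k\cdot\omega}\delta\Big)A_ke^{ik\cdot\theta},\qquad
  B=\sum_{k\ne0}\frac{1-\zeta(k\cdot\omega/\delta)}{i\,k\cdot\omega}\,A_ke^{ik\cdot\theta}.
\end{equation}
Then
\begin{equation}\label{decomp}
  A=A_0+A^\delta+LB-\eps\{B,f\}.
\end{equation}
Lemma~\ref{lem:div} gives
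\begin{equation}\label{norms}
  \int|A^\delta|\,dz\le c\delta,\quad\|A^\delta\|\le c\delta^{1/2},\quad
  \|B\|\le c\delta^{-1/2},\quad\|\{B,f\}\|\le c\delta^{-3/2}.
\end{equation}

Put $F=\nabla\rho\cdot f_\theta$ and $\Delta_t=\rho\circ\Phi^{-t}-\rho$. Since $L\rho=-\eps F$,
\begin{equation}\label{duh}
  \Delta_t=\eps\int_0^tF\circ\Phi^{-t'}\,dt',\qquad Lu=\eps F-\Delta_T/T .
\end{equation}
We multiply (\ref{decomp}) by $u$, integrate, and use that $L$ is skew-symmetric:
\begin{equation}\label{identity}
  R=-\eps\int BF+\int A_0u+\int A^\delta u+\frac1T\int B\Delta_T-\eps\int\{B,f\}\,u .
\end{equation}
As $\delta\to0$,
\begin{equation}\label{pv}
  -\int BF\,dz=\sum_{k\ne0}\int g_k(\nu)\,\frac{1-\zeta(\nu/\delta)}\nu\,d\nu\ \longrightarrow\ \chi_V .
\end{equation}
Here the limit can be taken term by term: $\zeta$ is even, so the $k$-th term is at most $c|k|\,|g_k|_{C^1}$.

\subsection{Long times}

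Take $\delta=\Lambda\sqrt\eps$ with a fixed $\Lambda\ge1$. By (\ref{L2}), both $\|u\|$ and $\|\Delta_T\|$ are at most $c\eps^{3/4}$. By (\ref{norms}), the last two terms of (\ref{identity}) are together at most
$$
  \frac{c\eps}{\sqrt\Lambda\,\sqrt\eps\,T}+\frac{c\eps}{\Lambda^{3/2}} .
$$
The term $\int A_0u$ is $O(\eps^{3/2})$ by Theorem~\ref{theo:32}.

It remains to study $\int A^\delta u$. Consider the harmonic $jk$ of $A^\delta$, where $k\in\PP$ and $j\ne0$. On $Z$ it vanishes outside $\LL_k(\Lambda)$. By (\ref{jac}), (\ref{uW}), (\ref{L2}) and Proposition~\ref{prop:layer}, its contribution divided by $\eps$ tends to
$$
  \int_{\Sigma_k}a_k\,A_{jk}\,(k\cdot\nabla\rho)
  \bigg(\frac1{2\pi}\int\zeta\Big(\frac{ja_kp}\Lambda\Big)e^{ijq}(\bar p-p)\,dp\,dq\bigg)d\sigma_k .
$$
By (\ref{odd}), the inner integrand is odd in $p$, so the limit is zero. By the Cauchy--Schwarz inequality, the same contribution is at most $c\sqrt\Lambda\,\eps\max|A_{jk}|$. These bounds are summable, hence $\int A^\delta u=o(\eps)$.

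Thus $\limsup|R/\eps-\chi_V|\le c\Lambda^{-3/2}$. Letting $\Lambda\to\infty$, we obtain part (b).

\subsection{Short times}

Now let $T\to\infty$ and $\eps T^2\to0$. We first apply (\ref{decomp}) to $F$ in place of $A$, with $\delta=1/T$, and denote the function $B$ for $F$ by $B_F$. Note that $F_0=0$ and
$$
  \int_0^t(LB_F)\circ\Phi^{-t'}dt'=B_F-B_F\circ\Phi^{-t}.
$$
So (\ref{norms}) and (\ref{duh}) give, for $0\le t\le T$,
\begin{equation}\label{short}
  \|\Delta_t\|\le c\eps\big(T\cdot T^{-1/2}+T^{1/2}+\eps T\cdot T^{3/2}\big)\le c\eps\sqrt T .
\end{equation}

In (\ref{identity}) we take $\delta=\Lambda/T$. By (\ref{norms}) and (\ref{short}), the last two terms are at most $c\eps\Lambda^{-1/2}+c\eps^2T^2$. The function $\{A_0,f\}$ has zero mean in $\theta$, and therefore
$$
  \frac d{dt}\int A_0\Delta_t\,dz=\eps\int\{A_0,f\}\,\Delta_t\,dz .
$$
Hence $|\int A_0u|\le c\eps^2T^{3/2}=o(\eps)$.

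During the time $T$, perturbed and unperturbed trajectories separate by at most $c\eps T^2$. By (\ref{duh}) this gives $|u-\eps u^1|\le c\eps^2T^3$, with $u^1$ from (\ref{u1}). The first estimate (\ref{norms}) now yields
$$
  \frac1\eps\int A^\delta u\,dz
  =\sum_{k\ne0}\int g_k(x/T)\,\zeta(x/\Lambda)\,\KK(x)\,dx+O(\Lambda\eps T^2).
$$
The real part of $\KK$ is odd. So the right-hand side tends to
$$
  \frac{\chi_L}\pi\int\zeta(x/\Lambda)\,\frac{1-\cos x}{x^2}\,dx ,
$$
which tends to $\chi_L$ as $\Lambda\to\infty$. Together with (\ref{pv}), this proves part (a).

\subsection{The corollary}

The statement for $n=2$ is part (b), applied to $f$ and to $-f$. For $A=F$ we have
$$
  \chi_L=\pi\sum_{k\ne0}\int|f_k|^2(k\cdot\nabla\rho)^2\,\delta(k\cdot\omega)\,dI>0 .
$$

Let $A=\rho$. The function $\rho_\infty$ is the orthogonal projection of both $\rho$ and $\rho_T$ onto the invariant functions. Using (\ref{entropy}) with $G(x)=x^2$ and $T=1/\eps$, we get
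$$
  R(\infty,\eps)=\|\rho_\infty\|^2-\|\rho\|^2\le\|\rho_T\|^2-\|\rho\|^2
  =-Q(\rho,\rho)\,\eps^{3/2}+o(\eps^{3/2}).
$$
Under the assumption of the corollary, $Q(\rho,\rho)>0$ both for $f$ and for $-f$. This gives the required inequality. In particular $R(\infty,\eps)+R(\infty,-\eps)$ is not $O(\eps^2)$, which excludes a Taylor expansion of second order.

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:conf}}\label{sec:conf}

{\bf The case $n=2$}. We use the classical confinement between invariant tori (see \cite{AKN}) and take $\XX=\emptyset$. Call a unit vector $e$ good if
$$
  |k\cdot e|\,\min_{\overline D}|\omega|\ge\lambda\sqrt\eps\,|k|^{-3}\quad\mbox{for all }k\ne0 .
$$
The other unit vectors form a set of measure at most $c\sqrt\eps$. If $J\in D_2$ and the direction of $\omega(J)$ is good, then $J\in\GG$.

Write $\Phi^tz=\Psi(J(t),\psi(t))$. The direction of $\omega(J(0))$ lies strictly between two good directions at a distance at most $c\sqrt\eps$. The tori over these two directions are invariant and do not contain $z$. So, as long as $J(t)\in D_2$, the direction of $\omega(J(t))$ stays between them. Conservation of energy also gives $H_0(J(t))=H_0(J(0))+O(\sqrt\eps)$.

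By (\ref{hyp}), the map $J\mapsto(H_0(J),\arg\omega(J))$ is a local diffeomorphism, uniformly on $\overline D$. By continuity, $|J(t)-J(0)|\le c\sqrt\eps$ for all $t$. Hence $m\le c\sqrt\eps$.
\medskip

{\bf The case $n\ge3$}. This is Nekhoroshev's argument \cite{Nek}, with confinement by energy as in \cite{BG,P93}. We repeat it to obtain the particular bounds we need. Put
$$
  N=\eps^{-2\varkappa},\qquad\alpha_j=\sqrt\eps\,N^{j(n+3)},\quad j=1,\ldots,n+2 .
$$
Then $\alpha_{n+2}=\eps^{2/5}$ and $N^{2n}\le\eps^{-1/50}$.

Let $I^0$ be the action of $z$. Denote by $E_j$ the real span of the integer vectors $k$ with $|k|\le N$ and $|k\cdot\omega(I^0)|<\alpha_j$. These spaces increase with $j$, so $E_j=E_{j+1}=:E$ for some $j\le n+1$. We apply the normal form (b) with
$$
  M=E\cap\mZ^n,\qquad\alpha=\alpha_{j+1},\qquad r=\alpha N^{-2}=\alpha_jN^{n+1}.
$$
Its conditions hold for small $\eps$, and
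\begin{equation}\label{small}
  \eta\le N^{-3},\qquad\eta r\le\sqrt\eps\,N^{-2},\qquad\eps/r=o(\sqrt\eps).
\end{equation}

Consider the trajectory in the variables $(J,\psi)$, as long as $|t|\le T_*=e^{2\sqrt N}$ and $|J(t)-I^0|\le r/4$. Only $f_*$ moves $J$ in the directions orthogonal to $E$. Together with conservation of energy, this gives
\begin{equation}\label{v}
  J(t)=J(0)+v(t)+O(\eps^{10}),\qquad\big|H_0(J(0)+v(t))-H_0(J(0))\big|\le c\eps,
\end{equation}
where $v(t)\in E$ is continuous and $v(0)=0$.

The space $E$ has a basis of integer vectors with $|k|\le N$ and $|k\cdot\omega(I^0)|<\alpha_j$. Their Gram determinant is at least one, so the dual basis in $E$ consists of vectors of length at most $N^{n-1}$. Therefore the projection of $\omega(J(0))$ onto $E$ has length at most $cN^{n-1}\alpha_j$. Convexity and (\ref{v}) give
$$
  |v|^2\le c\eps+cN^{n-1}\alpha_j|v|,\qquad\mbox{so}\qquad|v|\le cN^{n-1}\alpha_j=o(r).
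$$
Thus the trajectory stays in the domain of the normal form for $|t|\le T_*$, and $m\le r\le\eps^{2/5}$.

Let $\XX$ be the set of $z$ with $\dim E_{n+2}\ge2$. By (\ref{strips}),
$$
  \mu(\XX)\le cN^{2n}\eps^{4/5}\le c\eps^{3/4}.
$$
If $z\notin\XX$, then $\dim E\le1$, and the values of $v(t)$ fill a segment. On a segment of length $l$, the oscillation of the uniformly convex function $H_0$ is at least $cl^2$. By (\ref{v}) we get $l\le c\sqrt\eps$, and by (\ref{small}) also $m\le c\sqrt\eps$.

Finally, $\int_\XX m^2\le c\eps^{3/4+4/5}$, which gives (\ref{XX}).\qed

\subsection{Proof of Proposition \protect\ref{prop:tail}}

Let $z=\Psi(J,\psi)\in Z\setminus\LL^K$. Since $|I-J|\le c\sqrt\eps$, we have $J\in D_2$. For large $c_0$ we also have
\begin{equation}\label{low}
  |k\cdot\omega(J)|\ge(1+\lambda)K\sqrt\eps\qquad\mbox{for }0<|k|\le K .
\end{equation}

If $J\notin\GG$, the Diophantine condition must fail for some $|k|>K$. By (\ref{strips}), such points $z$ form a set of measure at most
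$$
  c\sqrt\eps\sum_{|k|>K}|k|^{-n-1}\le c\sqrt\eps/K .
$$
By Proposition~\ref{prop:conf}, the integral of $m^2$ over this set is at most $c\eps^{3/2}/K+o(\eps^{3/2})$.

Let $J\in\GG$. The action component $I(\psi)$ of the embedding $\Psi(J,\cdot)$ satisfies
$$
  \omega(J)\cdot\partial_\psi I=-\eps\,f_\theta\circ\Psi .
$$
The function $f_\theta\circ\Psi$ is bounded in a fixed complex strip. Comparing Fourier coefficients and using the Cauchy--Schwarz inequality, we get for some fixed $\sigma>0$
$$
  m(z)\le c\eps\sum_{k\ne0}\frac{e^{-\sigma|k|}}{|k\cdot\omega(J)|},\qquad
  m^2(z)\le c\eps^2\sum_{k\ne0}\frac{e^{-\sigma|k|}}{|k\cdot\omega(J)|^2}.
$$
We integrate in $J$ with the help of (\ref{strips}). For $|k|\le K$ we use (\ref{low}), and for $|k|>K$ the definition of $\GG$. The result is at most
$$
  c\eps^{3/2}\Big(\frac1K\sum_{|k|\le K}e^{-\sigma|k|}+\sum_{|k|>K}|k|^{n+1}e^{-\sigma|k|}\Big)
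  \le\frac{c\eps^{3/2}}K .
$$
Since $\Psi$ changes measures by a bounded factor, the proposition follows.\qed

\subsection{Proof of Proposition \protect\ref{prop:layer}}

In the coordinates $(Y,p,\theta)$ the layer lies in a bounded set independent of $\eps$. The part of the integral over $\XX$ is $o(\eps^{3/2})$ by Proposition~\ref{prop:conf}. Outside $\XX$ the quotient $W/\sqrt\eps$ is bounded. By (\ref{jac}) and dominated convergence, it is enough to prove that for almost every fixed $(Y,p,\theta)$
\begin{equation}\label{pointwise}
  W/\sqrt\eps\to(\bar p-p)k,
\end{equation}
as $\eps\to0$ through the values for which the point (\ref{coord}) lies in $\LL_k(\Lambda)\setminus\XX$.

The analytic function $V_k(Y,\cdot)$ has finitely many critical values. So we may assume that $(p,q)$ lies on a periodic orbit $\Gamma$ of the pendulum (\ref{pend}) in a regular level. We shall find continuous functions $p(t),q(t)$ with the following properties, uniformly for $|t|\le T_*$.
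\smallskip

(1) $I(t)=Y+\sqrt\eps\,p(t)k+o(\sqrt\eps)$.
\smallskip

(2) The point $(p(t),q(t))$ stays within $o(1)$ of $\Gamma$.
\smallskip

(3) On any time interval of length $O(\eps^{-1/2})$, the curve $(p(t),q(t))$ is within $o(1)$ of a solution of (\ref{pend}), run with the time $\sqrt\eps\,t$.
\smallskip

These properties imply (\ref{pointwise}). Indeed, let $\tau$ be the period of $\Gamma$. By (2) and (3), the mean of $p(t)$ over any interval of length $\tau/\sqrt\eps$ is $\bar p+o(1)$. We split the averaging time into such intervals. The incomplete one contributes $O(1/(\sqrt\eps\,T))=o(1)$.
\medskip

{\bf The case $n\ge3$}. We use the notation of Section~\ref{sec:conf}. For small $\eps$ we have $k\in E_1$. Since $z\notin\XX$, this gives $E=\mR k$ and $M=\mZ k$. Write
$$
  J(t)=Y+\sqrt\eps\,p(t)k+e(t),\qquad e(t)\perp k,\qquad q(t)=k\cdot\psi(t).
$$
By (\ref{small}) and (\ref{v}), the function $p(t)$ is bounded, $e(t)=e(0)+O(\eps^{10})$, and $e(0)=o(\sqrt\eps)$. Also $(p(0),q(0))\to(p,q)$. This gives (1).

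By (\ref{nf}), $g=f_0(Y)+V_k(Y,q)+o(1)$ along the trajectory, and this relation can be differentiated in $q$. Cauchy's estimate gives $\eps g_J=O(\eps/r)=o(\sqrt\eps)$. Therefore
$$
  \dot q=\sqrt\eps\,\big(a_kp+o(1)\big),\qquad
  \dot p=-\sqrt\eps\,\big(\partial_qV_k(Y,q)+o(1)\big),
$$
and (3) follows from Gronwall's inequality.

Finally, $k\cdot\omega(Y+e(0))=o(\sqrt\eps)$. Hence
$$
  H=H_0\big(Y+e(0)\big)+\eps f_0(Y)+\eps\,h_Y\big(p(t),q(t)\big)+o(\eps).
$$
So $h_Y(p(t),q(t))$ is constant up to $o(1)$. The level is regular and the curve is continuous, which gives (2).
\medskip

{\bf The case $n=2$}. Complete $k$ to a basis $k,l$ of $\mZ^2$ and put
$$
  I=Y+y\,l+\sqrt\eps\,p\,k,\qquad x=l\cdot\theta,\qquad q=k\cdot\theta .
$$
Since $\omega(Y)\ne0$ and $k\cdot\omega(Y)=0$, the number $\nu=l\cdot\omega(Y)$ is not zero. The energy of $z$ is $H_0(Y)+O(\eps)$. On this energy level, for bounded $p$, the implicit function theorem gives $y$ as a function of $(p,q,x)$ which is $O(\eps)$ with all its derivatives. The equations of motion become
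\begin{equation}\label{two}
  \dot x=\nu+O(\sqrt\eps),\qquad\dot q=\sqrt\eps\,a_kp+O(\eps),\qquad
  \dot p=-\sqrt\eps\,\partial_qf(Y,x,q)+O(\eps).
\end{equation}
The mean of $\partial_qf$ over $x$ is $\partial_qV_k$. So (1) holds, and (3) is the averaging theorem for one fast phase, as long as $p(t)$ stays bounded. It remains to prove (2).

Let $(\xi,\psi)$ be action-angle variables of the pendulum near $\Gamma$, and let $\Omega(\xi)$ be its frequency. By (\ref{two}), the return map to the section $x=0$ is
$$
  (\xi,\psi)\mapsto\big(\xi,\ \psi+\beta\Omega(\xi)\big)+O(\eps),\qquad\beta=2\pi\sqrt\eps/|\nu|,
$$
where the remainder is estimated in any $C^\ell$-norm. This map is exact area-preserving, so every closed graph meets its image.

By Lemma~\ref{lem:pend}, the zeros of $\Omega'$ are isolated. Hence any neighborhood of $\Gamma$ contains, on each side of $\Gamma$, a closed annulus on which $\Omega'\ne0$. For small $\eps$, the small twist theorem (c) gives an invariant curve in each of the two annuli. Our trajectory first meets the section within $O(\sqrt\eps)$ of $\Gamma$. So its intersections with the section stay between these curves for all positive and negative times. Between two returns, $(p,q)$ changes by $O(\sqrt\eps)$. This proves (2).\qed

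\subsection{Proof of Proposition \protect\ref{prop:quad}}

Fix $K$. By Proposition~\ref{prop:tail}, the integral over $Z\setminus\LL^K$ is at most $c\eps^{3/2}/K+o(\eps^{3/2})$ in absolute value. By (\ref{strips}), two different layers intersect in a set of measure $O(\eps)$. By Proposition~\ref{prop:conf}, such a set contributes $o(\eps^{3/2})$. So the layers can be treated separately.

Proposition~\ref{prop:layer} and (\ref{jac}) give
$$
  \eps^{-3/2}\int_{\LL_k(c_0K)}W'\cdot SW\,dz\ \longrightarrow\
  \int_{\Sigma_k}(k\cdot Sk)\bigg(\frac{a_k}{2\pi}\int_{a_k|p|\le c_0K}(\bar p-p)^2\,dp\,dq\bigg)d\sigma_k .
$$
The substitution $p\mapsto p/\sqrt{a_k}$ shows that the expression in the large parentheses increases to $w_k$ as $K\to\infty$. By Lemma~\ref{lem:pend} and analyticity of $f$, the function $w_k$ is exponentially small in $|k|$. By (\ref{strips}), $\sigma_k(\Sigma_k)\le c$. So we can sum over $|k|\le K$ and let $K\to\infty$.\qed

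\section{Technical statements}

\subsection{Lemma on small divisors}

\begin{lem}\label{lem:div}
For any $A\in C_c^\infty(D\times\mT^n)$, the functions (\ref{AB}) are smooth and satisfy (\ref{norms}).
\end{lem}

{\it Proof}. The coefficients $A_k$ and their derivatives decay faster than any power of $|k|$. The $k$-th term of $A^\delta$ is bounded by $|A_k|$ and is supported in a set of measure at most $c\delta$. The $k$-th term of $B$ vanishes for $|k\cdot\omega|\le\delta/2$. Elsewhere this term and its first derivatives are bounded, respectively, by
$$
  \frac{|A_k|}{|k\cdot\omega|}\qquad\mbox{and}\qquad\frac{c|k|^2|A_k|_{C^1}}{|k\cdot\omega|^2}.
$$
It remains to apply (\ref{strips}) to each term and to sum over $k$.\qed

\subsection{Lemma on the pendulum}

\begin{lem}\label{lem:pend}
Let $V$ be real-analytic on $\mT$. For the Hamiltonian $p^2/2+V(q)$, the period is an analytic non-constant function of the energy along every family of periodic orbits. The number (\ref{C}) satisfies $\CC(V)\le c\,(\osc V)^{3/2}$, and it is positive unless $V$ is constant. Moreover,
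\begin{equation}\label{Cformula}
  \CC(V)=\frac1{3\pi}\int_0^{2\pi}\big(2(V_{\max}-V)\big)^{3/2}dq
  +\frac1\pi\int_{V_{\max}}^\infty\Big(\mathcal A(E)-\frac{4\pi^2}{\mathcal A'(E)}\Big)dE,
\end{equation}
where $V_{\max}=\max V$ and $\mathcal A(E)=\int_0^{2\pi}\sqrt{2(E-V)}\,dq$.
\end{lem}

{\it Proof}. The period is analytic in the energy because the flow is analytic. For rotations it equals $\mathcal A'(E)$ and strictly decreases. A family of librations can be continued to higher energies until one of the turning points reaches a critical point of $V$. This happens at some $E\le V_{\max}$, and there the period tends to infinity. So the period is never constant along a family.

Put $d=\osc V$. Along an orbit, $p^2$ changes by at most $2d$. If $|p|>2\sqrt d$, the momentum keeps its sign, and $|p-\bar p|\le2d/|p|$. Otherwise $|p-\bar p|\le c\sqrt d$. Integration gives the upper bound for $\CC$.

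On librations $\bar p=0$. The integral of $p^2$ over the region $p^2<2(V_{\max}-V)$ gives the first term of (\ref{Cformula}), which is positive for non-constant $V$. On a rotation of energy $E$ we have $|\bar p|=2\pi/\mathcal A'(E)$, and the integral of $p^2$ over one period is $\mathcal A(E)$. Since $dp\,dq=dE\,dt$ and there are two directions of rotation, we obtain the second term.\qed

\end{document}
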